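\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\newcommand{\PN}{\mathbb P}
\newcommand{\KC}{\mathbb C}
\newcommand{\KZ}{\mathbb Z}
\newcommand{\KQ}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{data}[theorem]{Numerical data}
\numberwithin{equation}{section}

\begin{document}
\title{Almost Fano threefolds of Picard number two\\ with a crepant divisor}
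\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A complex projective threefold $X$ is \emph{almost Fano} if $-K_X$ is big and nef without being ample. For $\rho(X)=2$ the two edges of the nef cone give a Mori contraction $\phi$ and a crepant contraction $\psi$ onto the anticanonical model:
\[\xymatrix{X\ar[r]^{\psi}\ar[d]_{\phi}&X'\\ Y.&}\]
We study the case where $\psi$ contracts a divisor $D$. For small $\psi$ see \cite{JPR11}, \cite{CM24}.

Jahnke, Peternell and Radloff \cite{JPR05} treated this case for smooth $X$. Their tables have $59$ rows, which amount to $67$ numerical types: one row stands for ten types, and two rows have the same type. Existence was left open for two types and was proved by Fukuoka \cite{Fk17}. It turns out that the list is incomplete. We determine the full list, and we allow $X$ to be singular.

\begin{main}
Let $X$ be an almost Fano threefold with $\KQ$-factorial terminal Gorenstein singularities and $\rho(X)=2$, whose anticanonical morphism contracts a divisor. Then $X$ has one of the $94$ numerical types in Tables A.1--A.4. These are $19$ del Pezzo fibrations, $18$ conic bundles, $49$ blowups of a curve and $8$ blowups of a point. Each of the $94$ types is realised by a smooth threefold.
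\end{main}

Passing to a terminalisation, one obtains the same list for $\KQ$-factorial canonical Gorenstein Fano threefolds of Picard number one with exactly one crepant divisor. The word ``type'' is defined in \ref{num}. We do not claim that the threefolds of a given type form an irreducible family.

Thus $27$ types are missing from \cite{JPR05}. The two with $Y=V_{1,22}$ were met by Cheltsov and Shramov \cite{CS18} as ``bad Sarkisov links''. Sixteen of the $27$ were lost in the case analysis of \cite{JPR05}. The other eleven have a common cause. Proposition~1.8 of \cite{JPR05}, which goes back to Wilson \cite{W97}, asserts that the curve $B=\psi(D)$ is smooth. This is false: the blowup of $w^2=x_1x_2x_3$ along its singular locus is a crepant resolution, and the three local branches may belong to one irreducible curve. A local crepant contraction with singular centre was recently given by Brown and Wemyss \cite{BW26}. In our eleven types $B$ is \emph{necessarily} singular (Corollary~\ref{singB}).

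We keep the method of \cite{JPR05}, which is to express $D$ in $\Pic(X)$ and to compute the genus of $B$ by Riemann--Roch. The smoothness of $B$ is replaced by Propositions~\ref{fibres} and \ref{tau}. The Main Theorem is the union of Theorems~\ref{thmdP}, \ref{thmconic}, \ref{thmcurve} and \ref{thmpoint}. Each proof first derives the list and then constructs the additional types, which are starred in the tables. For the unstarred types we refer to the explicit examples in \cite{JPR05} and \cite{Fk17}. The derivation of the four lists uses no construction, so we may identify an example by looking up its invariants in the tables.

\section{Preliminaries}

\begin{notation}\label{not}
Throughout, $X$ is as in the Main Theorem; it is then factorial \cite{Cu88}. We put $A=-K_X$ and write $H$ for the ample generator of $\Pic(Y)$ and for its pullback. The image $B=\psi(D)$ is a point or an integral curve. By Mori's classification, extended by Cutkosky \cite{Cu88}, $\phi$ is one of the following:
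\begin{enumerate}
\item a del Pezzo fibration over $\PN_1$;
\item a conic bundle over $\PN_2$;
\item the blowup of an integral curve $C\subset Y_{\rm reg}$ with planar singularities;
\item the contraction of a divisor $E$ to a point, where $(E,\sO_E(-E))$ is $(\PN_2,\sO(1))$, $(\PN_2,\sO(2))$ or $(Q,\sO(1))$, with $Q$ an irreducible quadric.
\end{enumerate}
In (3) we also write $E$ for the exceptional divisor, and $l_\phi$ for its ruling. The nef cone is spanned by $A$ and $H$. The effective cone is spanned by $D,H$ in (1), (2) and by $D,E$ in (3), (4). Neither contraction is small, so a linear system without fixed components is nef.

If $\phi$ is birational and not of type $(\PN_2,\sO(2))$, then $Y$ is a terminal Gorenstein Fano threefold. We write $Y=V_{r,t}$ if $-K_Y=rH$ and $H^3=t$. By \cite{Na97} and \cite{JR11}, $Y$ has a smoothing with the same Picard group. So \cite{IP99}
\[r=1,\ t\in\{2,4,\dots,18,22\};\qquad r=2,\ t\le5;\qquad\text{or}\qquad (r,t)=(3,2),\,(4,1).\]
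\end{notation}

\begin{proposition}\label{fibres}
Let $B$ be a curve, with ideal sheaf $\sI\subset\sO_{X'}$.
\begin{enumerate}
\item $X'$ has cDV singularities, and $B$ has embedding dimension at most $3$. The general fibre $l_\psi$ of $D\to B$ is a reduced conic with $D\cdot l_\psi=-2$.
\item $\sI\sO_X=\sO_X(-D)$ and $\psi_*\sO_X(-kD)=\sI^k$ for $k\ge0$.
\item Suppose that $D\cdot\Gamma$ is even for all curves $\Gamma$ contracted by $\psi$. Then $D\to B$ is a $\PN_1$-bundle and $B$ has planar singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) No crepant divisor lies over a point, so $X'$ is cDV \cite[\S5.3]{KM98}. Near $P\in B$ it has an equation $w^2=f(x_1,x_2,x_3)$ with $\operatorname{mult}f\le3$, and $w$ vanishes on $B$. Transversally to $B$ at a general point, $\psi$ is the minimal resolution of a Du Val singularity whose reduced exceptional curve is anti-ample. This leaves only $A_1$ and $A_2$.

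(2) We have $R^i\psi_*\sO(-kD)=0$ for $i>0$ and $k\ge0$, by Kawamata--Viehweg vanishing. By \cite[3.4.4]{VdB04}, $\sO(-D)$ is relatively generated. Near a fibre two general sections suffice, and they give
\[0\to\sO(-(k-1)D)\to\sO(-kD)^{\oplus2}\to\sO(-(k+1)D)\to0.\]
Now apply $\psi_*$ and induct on $k$.

(3) Let $\Phi$ be the scheme fibre over $P$. The sheaves $\mathfrak m_P\sO_X$ and $\sO_\Phi$ are quotients of free sheaves, so $R^1\psi_*$ vanishes on them. Hence $h^0(\sO_\Phi)=1$ and $h^1(\sO_\Phi)=0$. After a general linear change of the $x_i$, the functions $x_1,x_2$ cut out on $X$ a cycle $L+\Phi'$. Here $L$ is the strict transform of the curve $x_1=x_2=0$, and $\Phi'\ge[\Phi]$ is supported on the fibre. This cycle has intersection number $0$ with $D$, so
\[-D\cdot\Phi\le D\cdot L\le \operatorname{div}(w)\cdot L=\operatorname{mult}f\le3.\]
By the parity assumption $\Phi$ has degree $2$ and is irreducible and generically reduced. Its cohomology then shows $\Phi\simeq\PN_1$. All fibres have the same Hilbert polynomial and $B$ is reduced, so $D\to B$ is flat, hence smooth. At a general point of $\Phi$ the threefold $X$ is smooth. There $D$ has embedding dimension at most $3$, so $B$ has embedding dimension at most $2$ at $P$.
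\end{proof}

\begin{data}\label{num}
Put
\[a=A^3,\quad m=A^2H,\quad h=AH^2,\quad t=H^3,\quad D=xA-yH.\]
Then $a$ is even, $h^0(A)=\frac a2+3$, and $x,y>0$. The \emph{type} of $X$ consists of $a$, $(x,y)$ and the kind of $\phi$, with its discrete invariants as recorded in the tables.

Let $b=-\frac12AD^2$ and $g=\chi(\sO_X(-D))$. If $B$ is a curve, then $b=-K_{X'}\cdot B>0$ and $g=p_a(B)\ge0$. If $B$ is a point, then $b=g=0$. From $A^2D=0$ we get
\begin{equation}\label{basic}
xa=ym,\qquad 2b=x^2a-y^2h,\qquad D^3=-2x^3a+3xy^2h-y^3t.
\end{equation}
Put $n=8(1-g)-K_D^2=8(1-g)-D^3-4b$. In the situation of \ref{fibres}(3) we have $n=0$.

Assume that $Y$ is Gorenstein. Then $\varepsilon=-\chi(\sO_X(-H))$ is $1$ for $Y=V_{1,t}$ and $0$ otherwise. Riemann--Roch for $-H$ gives
\[\kappa:=(A^2+c_2)H=12+12\varepsilon+3h-2t.\]
Riemann--Roch for $-D$, with $Ac_2=24$, gives
\begin{align}
12(g-1)&=xa(4x+1)(x-1)-24x+y\kappa-3y^2h(2x-1)+2y^3t,\label{genus}\\
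3n&=D^3+2xa+48x-2y\kappa.\label{n}
\end{align}
We mostly use the two special cases
\begin{align}
y=1:&\qquad g=\varepsilon+(x-1)\bigl(\tfrac1{12}xa(4x+1)-2-\tfrac h2\bigr),\label{y1}\\
y=2,\ n=0:&\qquad (x-1)\bigl(24+6h-ax(x+1)\bigr)=24\varepsilon.\label{y2}
\end{align}

Let $\mu$ be the index of $A$ in $\Pic(X)/\KZ H\simeq\KZ$, so that $\mu x\in\KZ$. If $\phi$ contracts a curve of $A$-degree one, then $\mu=1$ and $x,y\in\KZ$. If $B$ is a curve, then $y\,(H\cdot l_\psi)=2$, and for $\mu\le2$ there are two possibilities.
\begin{enumerate}
\item[(I)] $\mu=1$, or $\mu=2$ and $A=2M$. Then $y\in\{1,2\}$. For $y=2$, Proposition~\ref{fibres}(3) applies.
\item[(II)] $\mu=2$ and $A=2M+H$. Then $x-y\in\KZ$, and $H$ is even on all curves contracted by $\psi$. So $y\in\{\frac12,1\}$. For $y=1$, Proposition~\ref{fibres}(3) applies.
\end{enumerate}
\end{data}

If $B$ is a curve, then $X'$ has embedding dimension $4$ at each of its points. So $\Omega_{X'}|_B$ is locally free of rank $4$. Define
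\[\lambda=-b-\deg\Omega_{X'}|_B,\qquad \tau=\chi(\Omega_B)-\chi(\omega_B).\]

\begin{proposition}\label{tau}
We have
\begin{equation}\label{taueq}
\tau+\lambda=-D^3-4(g-1)-2b.
\end{equation}
If $B$ has planar singularities, then $\tau=0$. If $g\le3$, then $0\le2\tau\le g$.
\end{proposition}

\begin{proof}
By \ref{fibres}(2), $\sI/\sI^2=\psi_*\sO_D(-D)$ is torsion free of rank $3$ on $B$. Hence
\[0\to\sI/\sI^2\to\Omega_{X'}|_B\to\Omega_B\to0\]
is exact. Riemann--Roch on $D$ gives $\chi(\sI/\sI^2)=1-g+D^3+b$, and \eqref{taueq} follows.

Using the natural map $\Omega_B\to\omega_B$, write $\tau$ as a sum of local terms $\tau_P$. Let $R$ be the complete local ring of $B$ at $P$, let $k$ be its multiplicity, and let $s\in\mathfrak m_R$ be general. Then $R$ is free of rank $k$ over $S=\KC[[s]]$. Comparing both sheaves with $R\,ds$ gives
\[\tau_P=\operatorname{length}\Omega_{R/S}-\operatorname{ord}_s\operatorname{disc}(R/S).\]
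In the planar case $R=S[u]/(F)$, and both terms equal the length of $R/(F_u)$. So $\tau_P=0$. This covers $k\le2$.

Let $k=3$. By \cite{Mi85}, $R$ is pulled back from the universal cubic algebra over the coordinate ring $\KC[c_0,\dots,c_3]$ of binary cubics. This algebra is $GL_2$-equivariant and has a basis $1,u,v$. Its three relations, which express $u^2,uv,v^2$, are homogeneous quadrics in $u,v,c_i$. Over $\KC[c_i]$, its module of relative differentials therefore has generators $du$, $dv$, $u\,dv-v\,du$ of degrees $1,1,2$, with six relations of degree $3$. So its Fitting ideal is generated by quintics. They are divisible by the discriminant, an irreducible quartic. The ideal is non-zero and $GL_2$-stable, hence equal to $\operatorname{disc}\cdot(c_0,\dots,c_3)$. Thus $\tau_P=j:=\min\operatorname{ord}_sc_i$. Since $u/s^j$ and $v/s^j$ are integral over $S$, we have $\delta_P\ge2j$.

Let $k\ge4$, and let $\tilde R$ be the normalisation. Then $R\subset\KC+s\tilde R$, and the image of $\mathfrak m_R$ in $s\tilde R/s^2\tilde R$ has dimension at most $3$. So $\delta_P\ge(k-1)+(k-3)\ge4$. As $\sum\delta_P\le g$, the last claim follows.
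\end{proof}

Call $A$ \emph{indecomposable} if it is not the sum of two divisors with $h^0\ge2$; compare \cite[4.7]{JPR05}.

\begin{lemma}\label{indec}
Let $B$ be a curve. If $\mu=1$ and $x\ge2$, then $A$ is indecomposable. If $A$ is indecomposable, the following hold.
\begin{enumerate}
\item If $a=2$, then $3A-D$ is effective and $\lambda=6b$.
\item If $a=4$, then $\lambda=4b$.
\item If $a\ge6$, then $-K_{X'}$ is very ample.
\item If $a=6$, then $X'\subset\PN_5$ is the intersection of a cubic and a quadric $Q$ of rank at least $5$. Either $\lambda=3b$, or $\lambda=3b+1$ and the vertex of $Q$ is a smooth point of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu=1$, nef classes are non-negative integral combinations of $A$ and $H$. A decomposition would put $A-2H$ in the effective cone, forcing $y\ge2x$. This proves the first claim.

Let $A$ be indecomposable. Then the image $W$ of $|A|$ lies on no quadric of rank at most $4$, since the rulings would decompose $A$. A general member of $|{-}K_{X'}|$ is a K3 surface with Du Val singularities \cite{R83}. If there were base points, its image would be a rational normal curve \cite{SD74}. Then $W$ would be a surface of minimal degree, and would lie on such a quadric. So $|A|$ is free.

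Now either $X'\simeq W$, or $X'$ is a double cover of a threefold of minimal degree \cite[1.3]{JPR05}. That threefold must be $\PN_3$ or a smooth quadric, which proves (3). For $a=2$ or $4$, $X'$ is a divisor in a smooth fourfold, namely $\PN_4$ or a line bundle over $W$. Its normal bundle is $\sO(6)$, resp.\ $\sO(4)$, and adjunction gives $\lambda$. For $a=2$ the ramification divisor lies in $|{-}3K_{X'}|$ and contains $B$.

For $a=6$ the curve sections are canonical of genus $4$, so $X'$ is a complete intersection. The kernel of $\sO_B(-2)\oplus\sO_B(-3)\to\Omega_{\PN_5}|_B$ is a line subbundle of degree $-\lambda$. Its projection to $\sO_B(-3)$ has zero scheme $B\cap\{dQ=0\}$. This is empty or a reduced point. In the second case the point is a Cartier divisor on $B$, so $B$ is smooth there.
\end{proof}

The next three lemmas produce many of the examples.

\begin{lemma}\label{quot}
Let $V$ be a smooth Fano threefold with an involution $\iota$ whose fixed locus is an irreducible curve $Z$. Assume that $\Pic(V)^\iota$ has rank one. Then $X=Bl_Z(V)/\iota$ is smooth and almost Fano with $\rho(X)=2$. The map $\psi$ contracts the branch divisor, which is divisible by $2$, and
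\[(a,b,g)=\bigl(-\tfrac12K_V^3,\ -K_V\cdot Z,\ g(Z)\bigr).\]
\end{lemma}

\begin{proof}
The fixed locus on the blowup is the exceptional divisor, so $X$ is smooth. By the Hurwitz formula, $-K_X$ and $-K_V$ have the same pullback. Hence $X'=V/\iota$.
\end{proof}

\begin{lemma}\label{invol}
Let $X$ be a smooth threefold with $\rho(X)=2$, $|A|$ free and $a=2$, resp.\ $a=4$. Let $\iota$ be an involution acting trivially on $|A|$. If the divisorial part of its fixed locus is not in $|3A|$, resp.\ $|2A|$, then $\psi$ contracts a divisor.
\end{lemma}

\begin{proof}
The morphism defined by $|A|$ is $\iota$-invariant, so it has degree two onto $\PN_3$, resp.\ a quadric. If it contracted no divisor, the Hurwitz formula would put the fixed divisor in $|3A|$, resp.\ $|2A|$.
\end{proof}

\begin{lemma}\label{sextic}
Let $R_1\subset\PN_6$ be the del Pezzo sextic, and let $R_2\subset\PN_5$ be a very general quadric section of $\PN_1\times\PN_2$. Let $X'$ be the double cover of $\PN_3$ branched along a very general projection $\Sigma$ of $R_i$. Then the blowup $X$ of $X'$ along its reduced singular locus is smooth and almost Fano, with $\rho(X)=2$ and $(a,b,g)=(2,10-i,11-2i)$.
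\end{lemma}

\begin{proof}
By the general projection theorem, $\Sigma$ has ordinary singularities, and by Franchetta's theorem its double curve $B$ is irreducible; see \cite[\S2]{CF11}. So $X'$ is locally $w^2=uv$, $w^2=u^2-sv^2$ or $w^2=x_1x_2x_3$. In each case the blowup of $B$ is smooth and crepant, with fibres of dimension at most one. To see this in the last case, put $x_i=\xi_i^2$ and $w=\xi_1\xi_2\xi_3$. Up to permutation, the charts are affine spaces with coordinates
\[\Bigl(\frac{\xi_1\xi_2}{\xi_3},\frac{\xi_2\xi_3}{\xi_1},\frac{\xi_3\xi_1}{\xi_2}\Bigr)\quad\text{and}\quad\Bigl(\xi_1^2,\ \xi_2^2,\ \frac{\xi_3}{\xi_1\xi_2}\Bigr).\]
Since $R_i$ has sectional genus $i$, we get $b=10-i$. The direct image of $\omega_{R_i}$ is $\sI_{B/\Sigma}(2)$. Thus $1=11-(2b+1-g)$, which gives $g$.

A general plane sextic of geometric genus $i$ is a projection of a linearly normal sextic in $\PN_{6-i}$, and the latter is a hyperplane section of some $R_i$. For $i=1$ this is classical. For $i=2$ the curve is a quadric section of the smooth cubic scroll swept out by its $g^1_2$. So the K3 surfaces $S\in|A|$ vary in $i+9=19-b$ moduli, and the very general one has Picard number at most $b+1$. Hence $\Pic(S)_\KQ$ is spanned by $A$ and $b$ disjoint fibres of $D\to B$.

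These fibres are numerically equivalent on $X$. So the image of $\Pic(X)_\KQ$ in $\Pic(S)_\KQ$ is spanned by $A$ and $D$. The restriction is injective, by the hard Lefschetz theorem for the semismall map $\psi$ \cite{dCM02}. Thus $\rho(X)=2$.
\end{proof}

\section{Del Pezzo fibrations}

\begin{setup}
Here $Y=\PN_1$ and $H$ is the class of a fibre $F$. We have $h=t=\varepsilon=0$ and $m=K_F^2$. The generic fibre has Picard number one. So $m\ne7$, and $F$ is a quadric if $m=8$. Since $\KC(\PN_1)$ has trivial Brauer group, $\mu=1,2,3$ for $m\le6$, $m=8$, $m=9$ respectively. As $A$ is positive on the curve $D\cap F$, the image $B$ is a curve.
\end{setup}

\begin{theorem}\label{thmdP}
The types of del Pezzo fibrations are the $19$ in Table A.1. Each occurs with $X$ smooth.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{The list.} Let $m\le6$. For $y=1$, the equation $xa=m$ gives nos.~2, 5, 6. For $y=2$, \eqref{y2} says $x=1$ or $ax(x+1)=24$. This gives nos.~1, 3, 4.

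Let $m=8$ and $A=2M+jH$ with $j\in\{0,1\}$. Then $a=8M^3+24j$ is divisible by $8$, and $xa=8y$. In case (I), $y=1$ gives $x\in\{\frac12,1\}$, and so does $y=2$ by \eqref{y2}. These are nos.~1, 2, 7, 8. In case (II) we get $a=8$ and $x=y\in\{\frac12,1\}$. For $x=y=1$, \eqref{n} gives $n=8$, contradicting \ref{fibres}(3). This leaves no.~9.

Let $m=9$. Then $a$ is even and divisible by $27$. From $xa=9y$, $x\ge\frac13$ and $y\le2$ we get no.~10.

\head{Step 2.} \emph{Constructions.} No.~6 is Lemma~\ref{sextic} with $i=1$.

\head{No. 1, $m=1$.} Blow up a smooth $V_{2,1}$ along the base curve of a general pencil in $|\sO(1)|$. Let $X$ be the base change of the resulting fibration by a double cover of $\PN_1$ branched under two smooth fibres. The fibres stay irreducible and the monodromy group does not change, so $\rho(X)=2$. The class $A$ is the pullback of $\sO(1)$. It contracts the preimage of the exceptional divisor. Note that $|A|$ has base points, so that \cite[1.5]{JPR05} fails here.

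\head{No. 9.} Blow up a plane in $\PN_4$. Let $\xi$ be the hyperplane class and $H$ the class of the pencil of hyperplanes through the plane. A general $X\in|2\xi+2H|$ is a smooth ample divisor. So it is a quadric bundle with $\rho(X)=2$, and $A=2\xi-H$, $a=8$. The exceptional divisor cuts out $D=\xi-H$, a smooth surface of bidegree $(2,2)$ in $\PN_1\times\PN_2$. On this del Pezzo surface of degree two, $A|_D=-2K_D-H$ is the Geiser transform of the conic class $H$. Hence $A=2D+H$ is nef and $A^2D=0$.

\head{No. 2, $m=6$.} The forms
\[q=x_0x_2-x_1^2,\qquad k=x_0x_3^2-2x_1x_2x_3+x_2^3\]
define a double structure on the twisted cubic $B\subset\PN_3$. Choose general quadratic forms $c,e_0,\dots,e_3$ in $z=(z_1,z_2)$, and define $X'\subset\PN_5$ by
\[q+c(z)=0,\qquad k+\sum x_ie_i(z)=0.\]
It is smooth outside $B=X'\cap\{z=0\}$, by Bertini and a direct check at the two points with $x_0=\dots=x_3=0$.

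We have $x_0k=(x_0x_3-x_1x_2)^2+x_2^2q$. On the chart $x_0=1$ put $s=x_1$ and $u=x_3-sx_2$. There $X'$ is a hypersurface in $(s,u,z)$-space whose quadratic part along $B$ is
\[u^2-f(s,z),\qquad f=c(z)s^4-\sum e_i(z)s^i.\]
The chart $x_3=1$ extends this description over $s=\infty$. So the exceptional divisor $D$ of $X=Bl_B(X')$ is the double cover of $\PN_1\times\PN_1$ branched along a general curve of bidegree $(4,2)$. Hence $D$ and $X$ are smooth, and the blowup is crepant. The pencil $\langle z_1,z_2\rangle\subset|A-D|$ is free and defines a del Pezzo fibration of degree $6$. On each fibre $F$ the ample curve $D_F=D\cap F$ is integral, so all fibres are irreducible.

It remains to show that the monodromy invariants in $\Pic(F)$ have rank one. The involution $\iota\colon z\mapsto-z$ acts on a general $F$ with exactly four fixed points, and acts as $-1$ on the Jacobian of $D_F$. By the Lefschetz formula it is a reflection of $\Pic(F)$. It fixes no curve pointwise, so it exchanges the two contractions $F\to\PN_2$. Therefore it fixes the three conic classes $\gamma_1,\gamma_2,\gamma_3$.

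The restriction of $\gamma_i-\gamma_j$ to $D_F$ is thus $2$-torsion. It is non-zero, since $H^0(\gamma_i-\gamma_j)=H^1(K_F+\gamma_i-\gamma_j)=0$. So we obtain all three points of order two. Monodromy acts on the roots of $f$ as $S_4$, hence transitively on the $\gamma_i$.

Finally, the image of $F$ lies on a quadric of rank $4$ in $\PN_4$. The two rulings cut out classes $W_1,W_2$ with $W_1+W_2=-K_F$. They are distinct, because $K_F$ is not divisible by $2$. Both $\iota$ and the monodromy around a zero of $c$ exchange them. So $W_1-W_2$ spans the $(-1)$-eigenspace of $\iota$ and is not monodromy invariant. Hence $\rho(X)=2$.
\end{proof}

\section{Conic bundles}

\begin{setup}
Here $Y=\PN_2$. If $d$ is the degree of the discriminant $\Delta$, then $m=12-d$, $h=2$ and $t=\varepsilon=0$. Since $X$ is factorial with $\rho(X)=2$, each component of $\Delta$ has irreducible preimage. This excludes $d=1,2$, where the components of $\Delta_{\rm reg}$ are simply connected. So either $m\le9$ and $\mu=1$, or $X$ is a $\PN_1$-bundle and $\mu=2$.
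\end{setup}

\begin{theorem}\label{thmconic}
The types of conic bundles are the $18$ in Table A.2. Each occurs with $X$ smooth.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{$B$ is a point.} Then $A-D$ is effective, so $x\in\{\frac12,1\}$. Substitute $x^2a=2y^2$ and $g=0$ in \eqref{genus}. This gives $(x,y)=(1,1)$, $(1,2)$ or $(\frac12,3)$, the entries with $b=0$. From now on $B$ is a curve.

\head{Step 2.} \emph{$\Delta\ne\emptyset$.} For $y=2$, \eqref{y2} says $x=1$ or $ax(x+1)=36$. This gives nos.~1 and 5. For $y=1$, the condition $xa=m\le9$ gives nos.~2, 3, 4 and two further solutions. The solution $(x,a)=(4,2)$ contradicts \ref{indec}(1). For $(x,a)=(2,4)$ we get $(b,g,D^3)=(7,3,-52)$. Then $\tau=2$ by \eqref{taueq} and \ref{indec}(2), contradicting $2\tau\le g$.

\head{Step 3.} \emph{$X=\PN(\sF)$.} Here $xa=12y$. In case (I), $8$ divides $a$. So $y=1$ gives $x\in\{\frac12,\frac32\}$, and $y=2$ gives $x\in\{\frac12,1\}$ by \eqref{y2}. These are nos.~8, 9, 7, and no.~1 with $b=8$.

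In case (II) we may take $c_1(\sF)=0$, and $a=54-8c_2(\sF)$. If $y=\frac12$, then $2x$ is odd and $a\in\{4,12\}$, which is impossible. If $y=1$, then all fibres $l$ of $D\to B$ are irreducible, with $H\cdot l=2$. The conics $\phi_*l$ form a complete non-constant family, so one of them is singular. Then $l$ is a double cover of a line. But $A$ is big and nef on the ruled surface over this line. So $l$ is its negative section, a contradiction.

\head{Step 4.} \emph{Constructions.} No.~4 is Lemma~\ref{sextic} with $i=2$.

\head{No. 1, $b=3,4,5$, and no. 2, $b=3$.} Let $\pi\colon D\to\PN_2$ be the double cover branched along a smooth curve $\Delta_0$, a conic for $y=2$ and a quartic for $y=1$. Then $-K_D=yH$. Choose a conic class $l$ on $D$ and put $\sG=\pi_*\sO_D(bl)$, so that $c_1(\sG)=2b/y+y-3$. Then $D\subset\PN(\sG)$, and the tautological class $\zeta$ restricts to $bl$. By adjunction, $D$ has an equation $q$ of class $2\zeta+(3-y-c_1(\sG))H$.

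Let $w$ be the equation of $\PN(\sG)$ in $\PN(\sG\oplus\sO(y))$. Define
\[X=\{q+fw^2=0\},\qquad f\ \text{a general form of degree}\ 6-2b/y.\]
This is a smooth conic bundle with discriminant $\Delta_0+\{f=0\}$. By adjunction $A=\zeta=D+yH$. Since $A|_D=bl$, the class $A$ is nef with $A^2D=0$ and $a=ym>0$.

For $\rho(X)=2$ we need each component of the discriminant to have irreducible preimage. If $\deg f>0$, the double cover parametrising the lines in the fibres is ramified at the nodes of the discriminant, and we are done.

Now let $(y,b)=(1,3)$, so that $f$ is constant. Let $R\in|2H|$ be the ramification curve of $\pi$. If the preimage of $\Delta_0$ splits, then $q|_{\Delta_0}$ is a square. So $R$ has class $\zeta-H$ on $\PN(\sG|_{\Delta_0})$. Its normal bundle there is $\ker d\pi\simeq N_{R/D}=2H|_R$. Hence $3(l-H)|_R\sim0$. The Geiser involution fixes $R$ and sends $l$ to $2H-l$, so also $2(l-H)|_R\sim0$. Thus $(l-H)|_R\sim0$. This contradicts $H^0(D,l-H)=H^1(D,l-3H)=0$; the second vanishing holds because $3H-l$ is ample.

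\head{No. 5.} Let $V\subset\PN_2\times\PN_2$ be given by a general symmetric form of bidegree $(2,2)$. Exchanging the factors fixes a smooth plane quartic. Lemma~\ref{quot} gives $(a,b,g)=(6,8,3)$.

\head{No. 9.} Let $\iota$ be the reflection of $\PN_2$ that acts as $-1$ on a smooth Weierstrass cubic, and let $\Lambda$ be its fixed line. Let $Z$ consist of four general orbits on the cubic. Linearise $\sO$ and $\sO(3)$ so that $\iota$ acts trivially over $\Lambda$. Then $\iota$ acts by $-1$ on $H^0(\omega_{\PN_2}(3))$. By Serre duality,
\[\operatorname{Ext}^1(\sI_Z(3),\sO)=\ker\bigl(H^0(\omega_{\PN_2}(3)|_Z)^*\to H^0(\omega_{\PN_2}(3))^*\bigr),\]
so this space contains all invariant vectors of $H^0(\omega_{\PN_2}(3)|_Z)^*$. A general one is non-zero at each point of $Z$. It defines an equivariant vector bundle
\[0\to\sO\to\sF\to\sI_Z(3)\to0\]
on which $\iota$ acts trivially over $\Lambda$.

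On $X=\PN(\sF)$ we have $A=2M$, with $M$ tautological. The system $|M|$ contains $S=Bl_Z(\PN_2)$, and $M|_S=-K_S$ is nef of square $1$. So $A$ is nef and $a=8$. Let $l\subset S$ be the strict transform of the invariant conic through three of the four orbits; then $A\cdot l=0$. The quotient $X/\iota$ is smooth along the rational curve $l/\iota$, and
\[-K_{X/\iota}\cdot(l/\iota)=\tfrac12(A+H)\cdot l=1.\]
So $l/\iota$ moves. Hence $X$ has infinitely many $A$-trivial curves, and $\psi$ is divisorial.
\end{proof}

\section{Blowdown to a curve}

\begin{setup}
Here $X=Bl_C(Y)$ with $Y=V_{r,t}$. We put $d=H\cdot C$ and $g_C=p_a(C)$. Then $\mu=1$, $A=rH-E$, $h=rt$ and $\kappa=24/r+r^2t$. From $m=r^2t-d$ and $a=r^3t-2rd+2g_C-2$ we get
\begin{equation}\label{curve}
d=r^2t-\frac{xa}y,\qquad 2g_C=r^3t+2-\Bigl(\frac{2rx}y-1\Bigr)a\ \ge0.
\end{equation}
Moreover $D=\alpha H-xE$ with $\alpha=xr-y\ge1$. The same formulas hold, with $d=g_C=0$, when $\phi$ contracts a quadric to a point. We include that case in Steps 2--4 below.
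\end{setup}

\begin{theorem}\label{thmcurve}
The types of blowups of a curve are the $49$ in Table A.3. Each occurs with $X$ smooth.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{If $B$ is a point, then $x=1$.} With $x^2a=y^2rt$ and $g=0$, formula \eqref{genus} becomes
\[12=\alpha\bigl(\tfrac{24}r+yt(2y-\tfrac rx)\bigr).\]
Suppose $x\ge2$. Then $2y\ge r/x$, so $\alpha\le r/2$ and $y\ge3r/2$. The bracket is then at least $24/r+15r^2/4>12$, a contradiction.

\head{Step 2.} \emph{The case $x=1$.} Here $a=y^2rt+2b$ and $1\le y<r$, with $y\le2$ unless $b=0$. The condition $g_C\ge0$ gives exactly nos.~1--6. From now on $x\ge2$. So $B$ is a curve and $A$ is indecomposable.

\head{Step 3.} \emph{The case $y=1$.} We combine \eqref{curve} with $g\ge0$, using \eqref{y1}.

For $x=2$ the inequalities are $(4r-1)a\le r^3t+2$ and $rt\le3a-4+2\varepsilon$. If $r=1$, then $t=3a-2$. This gives no.~7 and, for $a=2$, A.4 no.~1. If $r\ge2$, we get nos.~8--11.

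For $x=3$ they are $(6r-1)a\le r^3t+2$ and $rt\le\frac{13}2a-4+\varepsilon$. The solutions are nos.~12--18 and $(r,t,a)=(1,22,4)$. In the last case $(b,g,D^3)=(7,1,-40)$. So $\tau=-2$, contradicting \ref{tau}.

For $x\ge4$, \eqref{curve} forces $a=2$. By \ref{indec}(1), $H-(x-3)A$ is effective, so $r=1$ and $x=4$. The inequalities give $12\le t\le18$. For $t=18$ we have $(b,g,D^3)=(7,2,-58)$, and again $\tau=-2$. This leaves nos.~19--21.

\head{Step 4.} \emph{The case $y=2$.} Let $r=1$, so that $x\ge3$. By \eqref{y2}, $x-1$ divides $12$ and $ax(x+1)<156$. For $x=3,4,5,7$ the equation reads, respectively,
\[t=2a-2,\qquad 3t=10a-8,\qquad t=5a-3,\qquad 3t=28a-10.\]
Since $d\ge0$, the first gives no.~25 and A.4 no.~3. The second gives A.4 no.~2. The other two have no admissible solution.

Let $r\ge2$, so that $ax(x+1)=24+6rt$. The solutions with $x\ge4$ are
\[(r,t,x,a)=(2,3,5,2),\quad(2,5,6,2),\quad(3,2,5,2).\]
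In none of them is $3A-D$ effective. The solutions with $x\le3$ and $g_C\ge0$ are nos.~22--24, no.~26 and $(r,t,x,a)=(2,4,3,6)$.

In this last case $(b,g,D^3)=(11,4,-68)$. By \ref{fibres}(3), $\tau=0$, so $\lambda=34=3b+1$. By \ref{indec}(4), $X'$ lies on a cone over a smooth quadric $Q_3$, and the vertex $P$ is a smooth point of $B$. Since $X'$ has hypersurface singularities, the cubic is smooth at $P$. So it has the form $x_0w^2+f_2w+f_3$, with $f_i\in\KC[x_0,\dots,x_4]$. As $A-D$ is not effective, $x_0$ does not vanish on $B$.

Over $x_0\ne0$, projection from $P$ makes $X'$ the double cover of $Q_3$ branched along $\Sigma=\{f_2^2=4x_0f_3\}$. By normality $\Sigma$ is reduced there. So $B$ maps birationally onto a curve of degree $10$ in $\operatorname{Sing}\Sigma$. The components of $\Sigma$ are hypersurface sections, of degrees $e_i$ with $\sum e_i\le4$. Two components meet in degree $2e_ie_j\le8$. The singular curve of one component has degree at most its sectional genus $(e_i-1)^2\le9$. This excludes the case.

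\head{Step 5.} \emph{Constructions.}

\head{Nos. 14, 19, 20, 21.} We use Mukai's homogeneous varieties $G\subset\PN(U)$ \cite{Muk89}, each with an involution $\iota$. In the first three rows below, $\iota$ comes from the indicated splitting of the standard representation. In the last row it is the involution of $G_2$ with centraliser $SO_4$. Let $U=U^+\oplus U^-$ be the eigenspace decomposition and $G^\pm=G\cap\PN(U^\pm)$.
\[\begin{array}{c|c|c|c|c|c}
t&G&\iota&G^+&G^-&(c^+,c^-)\\\hline
12&OG^+(5,10)&4+6&\PN_1\times\PN_3\subset\PN_7&\PN_1\times\PN_3\subset\PN_7&(3,4)\\
14&G(2,6)&3+3&\PN_2\times\PN_2\subset\PN_8&\PN_2\sqcup\PN_2\subset\PN_5&(3,2)\\
16&LG(3,6)&2+4&\PN_1\times Q_3\subset\PN_9&\emptyset\subset\PN_3&(3,0)\\
18&G_2/P&&\PN_1\times\PN_1\subset\PN_7&\text{conic}\subset\PN_5&(1,1)
\end{array}\]
In the last row $\PN_1\times\PN_1$ is embedded by $\sO(1,3)$.

Cut $G$ by $c^+$ general linear forms on $U^+$ and $c^-$ general linear forms on $U^-$. The resulting threefold $Y$ is smooth off $G^\pm$ by Bertini. The first forms cut $G^+$ transversally in a curve $C$. The fixed scheme of $\iota$ is smooth, so the linear forms on $U^-$ generate $N^*_{G^+/G}(1)$. This bundle has rank $c^-+2$. Hence $c^-$ general ones are independent at every point of $C$, and $Y$ is smooth along $C$. The same argument applies to the finite set $Y\cap G^-$.

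So $Y=V_{1,t}$, and $(d,g_C)=(4,0)$, $(6,1)$, $(8,2)$, $(6,0)$ respectively. On $X=Bl_C(Y)$ we have $a=2,2,2,4$. The remaining $4,4,4,5$ forms on $U^-$ generate $\sI_C(1)$ and span $H^0(A)$. The fixed divisor of $\iota$ is $E$. So Lemma~\ref{invol} applies.

\head{No. 24.} Apply Lemma~\ref{quot} to the threefold $V_{1,16}$ just constructed. We get $(a,b,g)=(8,8,2)$, with $D$ divisible by $2$. Only no.~24 has these properties.

\head{No. 23.} Cut $\PN_3\times\PN_3$ by a non-degenerate skew form and two general symmetric bilinear forms. This gives a smooth Fano threefold of degree $20$. Exchanging the factors fixes an elliptic quartic. Lemma~\ref{quot} gives $(a,b,g)=(10,8,1)$.

\head{No. 15.} Let $q_1,q_2,q_3\in\KC[x_0,\dots,x_3]$ define the twisted cubic. Put $q_0=w^2-q(x_0,\dots,x_3)$ with $q$ a general quadric. These four quadrics cut out a smooth sextic $C\subset\PN_4$ of genus $2$. Let $Y=\{\sum l_iq_i=0\}$, with general linear forms $l_i$ in $x_0,\dots,x_3$. Such cubics generate $\sI_C(3)$ outside the point $x_0=\dots=x_3=0$, where $Y$ is visibly smooth. So $Y$ is smooth. On $X=Bl_C(Y)$ we have $a=2$, and the $q_i$ span the free system $|A|$. The fixed divisor of $w\mapsto-w$ has class $H$. So Lemma~\ref{invol} applies.

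\head{Nos. 11 and 18.} Let $\Gamma=\{F=0\}\subset\PN_2$ be a general curve of degree $k=4$, resp.\ $5$, with nodes at the three coordinate points. On its normalisation choose a general section $e$ of $\sO(2)$. It has simple zeros, and takes different values $e',e''$ at the two points over each node. So the graph $v=e$ is a smooth curve in the total space of $\sO_{\PN_2}(2)$. Substituting $v=w^2$ gives a smooth curve $C\subset\PN_3$ with $(d,g_C)=(8,3)$, resp.\ $(10,10)$.

Let $c_1,c_2,c_3$ span the conics through the nodes. Each $c_ie$ descends to $\Gamma$, so it is the restriction of a quartic $f_i$. Choose a conic $u$ with value $-(e'+e'')$ at each node. Then $e^2+ue$ is the restriction of a quartic $f_0$. The forms
\[F,\qquad vc_i-f_i\quad(i=1,2,3),\qquad v^2+uv-f_0\]
cut out the graph as a scheme. Off the nodes this is clear. Over a node $\xi\eta=0$, the forms $vc_i-f_i$ generate $\bigl(\xi(v-e'(\xi)),\,\eta(v-e''(\eta))\bigr)$ modulo $\xi\eta$, and the last form separates the two sheets.

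For $k=5$ the form $F$ is redundant. Indeed, the two linear syzygies of the $c_i$, applied to the $f_i$, give constant multiples of $F$. If both were zero, then $e$ would be the restriction of a conic.

So $C$ is cut out by five, resp.\ four, quartics that are even in $w$. They span $H^0(A)$, since $a=4$, resp.\ $2$. The fixed divisor has class $H$, and Lemma~\ref{invol} applies.

\head{No. 9.} Let $\mathcal V\subset\PN_5$ be the Veronese surface $u_i=s_i^2$, $v_i=s_js_k$, where $\{i,j,k\}=\{1,2,3\}$. It lies on the quadrics $q_i=u_iv_i-v_jv_k$. It meets the plane $\Pi=\{v=0\}$ in three reduced points $P_i$. For general constants $c_i$ and a general quadratic form $q$, put
\[Y_0=\Bigl\{\sum q_i=\sum c_iq_i+q(v)=0\Bigr\}\supset\Pi.\]
This threefold is smooth off $\Pi$ by Bertini. On $\Pi$ it is singular only at the $P_i$, which are ordinary double points. The curve $C_0=Y_0\cap\mathcal V$ is an irreducible plane quartic with ordinary nodes at the $P_i$.

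Let $\hat Y\to Y_0$ be the projective small resolution on which $\Pi$ lifts isomorphically. Then $\Pi$ meets each exceptional curve $\Gamma_i$ once and has normal bundle $\sO(-1)$. The class $H=\sO_{Y_0}(1)+\Pi$ contracts $\Pi$ to a point of a smooth $Y=V_{2,5}$, on which the $\Gamma_i$ are lines.

The tangent directions of $C_0$ at $P_i$ are two points of the projectivised tangent cone of $Y_0$, a smooth quadric. They do not lie on a common ruling, since $Y_0\cap\mathcal V$ has multiplicity two at $P_i$. Neither is tangent to $\Pi$. So the strict transform $C$ of $C_0$ is a smooth rational octic. It misses $\Pi$ and meets each $\Gamma_i$ transversally in two points.

The quadrics through $\mathcal V$ generate $\sI_C(2H)$ outside the lines $\Gamma_i$. On $X=Bl_C(Y)$, the strict transforms of these lines have $A$-degree $0$. So $A$ is nef, with $a=6$. The secant cubic of $\mathcal V$ is singular along $\mathcal V$ and gives a member of $|3H-2E|$. Since $A^2(3H-2E)=0$, the map $\psi$ is divisorial.

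\head{No. 25.} We construct $X'$ with a hyperplane section $Z$ that is a K3 carpet, that is, a double structure with trivial dualising sheaf on a rational normal scroll. For $k=3,4,5,6$ take the scrolls $E=S(1,2)$, $S(2,2)$, $S(2,3)$, $S(3,3)$. The following equations are those of \cite{ES19}. For $k=3$ they are
\[y_0y_2-y_1^2,\qquad x_0^2y_2-2x_0x_1y_1+x_1^2y_0.\]
For $k\ge4$ they are the quadrics of the two rational normal curves in the $x_i$ and the $y_j$, together with all $x_iy_{j+2}-2x_{i+1}y_{j+1}+x_{i+2}y_j$. On the chart $y_j=s^j$ put $u=x_1-sx_0$. There $Z$ is the hypersurface $u^2=0$ in $(s,x_0,u)$-space, and the other charts are similar.

In each case $Z$ is a complete intersection $\{z=f_1=\dots=f_c=0\}$ in a smooth variety $G$, with $z$ linear. For $k=3,4$ take $G=\PN_{k+2}$. For $k=5$ take $G=G(2,5)$. Indeed, the equations of $Z$ are $x_0x_2-x_1^2$ and the Pfaffians of the first skew matrix below.
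\[\begin{pmatrix}0&x_0&2x_1&y_0&y_1\\&0&x_2&y_1&y_2\\&&0&y_2&y_3\\&&&0&0\\&&&&0\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&y_3&-y_2&x_2\\&0&-2y_2&2y_1&-x_1\\&&0&-x_2&0\\&&&0&0\\&&&&0\end{pmatrix}.\]
For $k=6$ take $G=OG^+(5,10)$, defined by $Nv=0$ and $pv_i=(-1)^{i+1}\operatorname{Pf}_i(N)$. Substituting $p=x_3$, $v=(x_0,x_1,y_0,y_1,0)$ and the displayed $N$ gives the ten equations of $Z$.

Put $X'=\{f_i+z\gamma_i=0\}\subset G$, with general forms $\gamma_i$ of degree $\deg f_i-1$. Then $-K_{X'}=\sO(1)$, and $X'$ is smooth off $Z$ by Bertini. Near $Z$ it is the total space of a deformation of $u^2=0$. So it has a local equation $u^2+z\theta=0$.

Along $E$ the differentials on $G$ satisfy exactly one relation, $\beta_0dz+\sum\beta_idf_i=0$. Its coefficients are sections of line bundles without common zero. Comparing with the local equation, we find $\theta|_E=\beta_0-\sum\beta_i\gamma_i$ up to a unit. This is a general member of a free system, so it defines a smooth curve $B\subset E$. Hence $X=Bl_B(X')$ is smooth and crepant over $X'$. The scroll $E$ lifts isomorphically, and
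\[A=2E+D,\qquad D|_E=B,\qquad E\cdot l_\psi=1.\]
Let $\sigma=A|_E$, and let $l_\phi$ be the ruling of $E$. By adjunction,
\[B=-2K_E-\sigma=3\sigma-2(k-2)l_\phi.\]
This class is big and nef on each of the four scrolls, so $B$ is irreducible. We get $E\cdot l_\phi=-1$. The class $H=A+E$ restricts to $(k-2)l_\phi$ on $E$. It is therefore nef, and trivial only on the curves $l_\phi$. It contracts $E$ to a rational curve $C$ of degree $k-2$ on a smooth Fano threefold $Y$, with $-K_Y=H$ and $H^3=4k-2$.

It remains to show $\rho(Y)=1$. The surface $\phi(D)\in|H|$ is ample. So $N^1(Y)\to N^1(D)$ is injective by the Hodge index theorem, and $\rho(Y)\le2$. Suppose $\rho(Y)=2$. By \cite[5.1]{MM83}, $H$ is a positive integral combination of the two nef generators $H_1,H_2$. Since $H\cdot l_\psi=1$, we may assume $H_1|_D\equiv e\,l_\psi$. Then $H_1^2H=0$, so $H_1$ defines a del Pezzo fibration, of degree $H^2H_1=e$. The section $D\cap E$ of $D$ maps $3:1$ onto $C$, so $e=3H_1\cdot C$. In degrees $10,14,18,22$ the Mori--Mukai list \cite[\S12.3]{IP99} has only $e=3,4$. So $e=3$ and $A^2H_1=2$. Thus $X$ is fibred in weak del Pezzo surfaces of degree $2$. This contradicts the very ampleness of $-K_{X'}$.

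\head{No. 7, $k=3,4$.} Let $B\subset\PN_{k+1}$ be the rational normal curve and $Z$ its tangent surface. Classically, $Z$ is a complete intersection $\{f_i=0\}$, of type $(2,3)$ for $k=3$ and $(2,2,2)$ for $k=4$. Its normalisation $\PN_1\times\PN_1\to Z$ is bijective. It is smooth off $B$, and along $B$ it has the cuspidal edge $u^2=v^3$.

The stabiliser in $SL_2$ of a point of $B$ contains a torus. Under it, a coordinate on $B$ has weight $1$, and $v,u$ have weights $2,3$. So the line bundle on $B$ spanned by the equation $u^2-v^3$ is $K_B^{\otimes6}$, of degree $-12$.

Put $X'=\{f_i+z^2\gamma_i=0\}\subset\PN_{k+2}$, with general forms $\gamma_i$ on $\PN_{k+1}$. It is smooth off $B$. As in no.~25, it has a local equation $u^2-v^3+z^2\theta=0$ along $B$. Here $\theta|_B$ is a general member of a free system of degree $\nu=12-2(k+1)$, so it has $\nu$ simple zeros. The charts of the blowup show that $X=Bl_B(X')$ is smooth. Its exceptional divisor $D=\{u^2+\theta z^2=0\}$ is irreducible and crepant.

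The strict transform of $Z$ is $E=\PN_1\times\PN_1$, ruled by the tangent lines $l_\phi$. We have $A=E+D$, and $D|_E$ is twice the diagonal. So $E\cdot l_\phi=-1$, and $H=A+E$ restricts to $(2k-2)l_\phi$ on $E$. As before, $H$ contracts $E$ to a rational curve of degree $2k-2$ on a smooth Fano threefold $Y$ of degree $6k-2$.

We identify $Y$ by its Euler number. Eliminating $z$ makes $X'$ a double cover, branched along $Z$, of a threefold $V$. This is a cubic for $k=3$ and an intersection of two quadrics for $k=4$. Its singularities are $\nu$ points of type $A_2$. So $e(V)=-6+8=2$, resp.\ $e(V)=0+4=4$. With $e(Z)=4$ and $e(D)=6-\nu$ we obtain
\[e(Y)=\bigl(2e(V)-4\bigr)+\bigl(e(D)-2\bigr)-2=-2,\quad\text{resp.}\quad4.\]
By the tables in \cite[Ch.~12]{IP99}, $Y=V_{1,16}$, resp.\ $V_{1,22}$.
\end{proof}

\section{Blowdown to a point}

\begin{setup}
Here $\phi$ contracts $E$ to a point, as in \ref{not}(4). Since $D|_E=xA|_E$ is ample, $D\cap E$ is a curve on which $A$ is positive. So $B$ is a curve.
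\end{setup}

\begin{theorem}\label{thmpoint}
The types of blowups of a point are the $8$ in Table A.4. Each occurs with $X$ smooth.
\end{theorem}

\begin{proof}
The case $(Q,\sO(1))$ was included in the proof of \ref{thmcurve}, and gave nos.~1--3.

\head{Step 1.} \emph{The case $(\PN_2,\sO(2))$.} Here $\mu=1$ and $E=rH-2A$ for an integer $r>0$. From $A^2E=1$, $AE^2=-2$ and $E^3=4$ we get
\[rm=2a+1,\qquad r^2h=4a+2,\qquad r^3t=8a+4.\]
So $xra=y(2a+1)$, and $a$ divides $y$. Hence $a=y=2$. Then $r^2$ divides $10$, so $r=1$ and $x=5$. Now \eqref{basic} and $n=0$ give no.~4.

\head{Step 2.} \emph{The case $(\PN_2,\sO(1))$.} Here $\mu=2$, $A=rH-2E$, $a=r^3t-8$, $m=r^2t$ and $h=rt$. Let $\alpha=xr-y$, a positive integer. The equation $xa=ym$ becomes $\alpha a=8y$. So $a\le16$ and $r\le2$. For $r=2$ we are in case (I), and we get nos.~5--7.

For $r=1$ we are in case (II). A non-zero nef class $iH-jE$ has $i\ge1$ and $j\le2i$, so its intersection with $A^2$ is at least $a$. Hence $A$ is indecomposable.

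Let $y=\frac12$. Then $(x,a)=(\frac52,2)$, which is no.~8, or $(x,a)=(\frac32,4)$. In the second case $(b,g,D^3)=(3,0,-15)$. So $\tau=1$, contradicting \ref{tau}.

Let $y=1$. Then $(x,a)=(5,2)$, $(3,4)$ or $(2,8)$. By \eqref{n},
\[0=3n=(x-1)\bigl(48+3t-2ax(x+1)\bigr),\]
which leaves only $(2,8)$. Then $A=2E+D$. Since $A^2(A-E)=4<a$, we have $h^0(A-E)=1$. So in the embedding $X'\subset\PN_6$ of \ref{indec}(3), $E$ maps onto a Veronese surface $\mathcal V\subset\PN_5$. The hyperplane section $Z=2\mathcal V$ has $\omega_Z=\sO_Z$. Hence the square-zero ideal of $\mathcal V$ in $Z$ is $\mathcal Hom(\sO_{\mathcal V},\omega_Z)=\sO_{\PN_2}(-3)$. It is a quotient of $N^*_{\mathcal V/\PN_5}=S^2\Omega_{\PN_2}$. But $S^2T_{\PN_2}(-3)$ is the bundle of trace-free endomorphisms of the simple bundle $T_{\PN_2}$, so it has no sections. This is a contradiction.

\head{Step 3.} \emph{Constructions.} Besides no.~8, we give alternative constructions for nos.~1 and 6.

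\head{No. 1.} Blow up a conic in $\PN_3$, with exceptional divisor $D_0$. Take the double cover branched along a general member of the ample system $|\sO(6)-2D_0|$. It has $\rho=2$ and $(a,b,g)=(2,2,0)$.

\head{No. 6.} Take a general quartic double solid $w^2=f(x_0^2,x_1,x_2,x_3)$, with the involution $(x_0,w)\mapsto(-x_0,-w)$. Lemma~\ref{quot} gives $(a,b,g)=(8,8,3)$.

\head{No. 8.} Let $Y=V_{1,10}$ be the double cover of $V_{2,5}\subset\PN_6$ branched along a general quadric section $S$. Let $P\in S$ be general, and let $T$ be the projective tangent plane of $S$ at $P$. Put $X=Bl_P(Y)$, so that $A=H-2E$ and $a=2$.

The hyperplanes containing $T$ give members of $|A|$. Since $V_{2,5}$ is cut out by quadrics, any point of $T\cap V_{2,5}$ other than $P$ lies on a line of $V_{2,5}$ through $P$. There are finitely many such lines, and $T$ contains none of them. So the base locus of $|A|$ lies in $E$, where $A$ is ample. Hence $A$ is nef.

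A general conic on $V_{2,5}$ has normal bundle $\sO(1)^{\oplus2}$. So the conics through $P$ have general tangent directions, and infinitely many are tangent to $S$. Their preimages in $Y$ have degree $4$ and are singular at $P$. Their strict transforms are therefore $A$-trivial, and $\psi$ is divisorial.
\end{proof}

\begin{corollary}\label{singB}
For every threefold of one of the eleven types marked $\dagger$, the curve $B$ has a non-planar singularity.
\end{corollary}

\begin{proof}
By \ref{tau} it suffices to show $\tau\ne0$. Nine of these types have $a\le4$, and $A$ is indecomposable for them. In the order of the tables, \eqref{taueq} and \ref{indec} give $\tau=4,2,1,2,1,1,4,2,1$. For A.3 no.~9 we have $\tau+\lambda=23$, while $\lambda\le22$. For A.2 no.~9, $X'$ is a Gorenstein del Pezzo threefold of degree one. So it is a sextic in the smooth locus of $\PN(1^3,2,3)$ \cite{Fu90}. Then $\lambda=24$, while $\tau+\lambda=25$.
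\end{proof}

\appendix
\section{Tables}

Recall that $a=(-K_X)^3$ and $D=x(-K_X)-yH$. The numbers $b$ and $g$ are the anticanonical degree and the arithmetic genus of $B$, and $b=0$ means that $B$ is a point. The column $\#$ counts the types in a row. A star marks the types absent from \cite{JPR05}, and $\dagger$ refers to Corollary~\ref{singB}.

\subsection{Del Pezzo fibrations}
\[\begin{array}{l|c|c|c|c|l|c}
\text{No.}&(x,y)&K_F^2&a&(b,g)&&\#\\\hline
1&(1,2)&m&2m&(m,1)&m=1^*,2,3,4,5,6,8&7\\
2&(1,1)&m&m&(m/2,0)&m=2,4,6^*,8&4\\
3&(2,2)&4&4&(8,5)&&1\\
4&(3,2)&3&2&(9,10)&&1\\
5&(2,1)&4&2&(4,1)&&1\\
6^{*\dagger}&(3,1)&6&2&(9,9)&&1\\
7&(1/2,2)&8&32&(4,0)&&1\\
8&(1/2,1)&8&16&(2,0)&&1\\
9^*&(1/2,1/2)&8&8&(1,0)&&1\\
10&(1/3,2)&9&54&(3,0)&&1
\end{array}\]

\subsection{Conic bundles}
\[\begin{array}{l|c|c|c|c|l|c}
\text{No.}&(x,y)&\deg\Delta&a&(b,g)&&\#\\\hline
1&(1,2)&8-b&8+2b&(b,0)&b=0,1,2,3^*,4^*,5^*,8&7\\
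2&(1,1)&10-2b&2+2b&(b,0)&b=0,1,2,3^*&4\\
3&(2,1)&8&2&(3,0)&&1\\
4^{*\dagger}&(3,1)&6&2&(8,7)&&1\\
5^*&(2,2)&6&6&(8,3)&&1\\
6&(1/2,3)&0&72&(0,0)&&1\\
7&(1/2,2)&0&48&(2,0)&&1\\
8&(1/2,1)&0&24&(2,0)&&1\\
9^{*\dagger}&(3/2,1)&0&8&(8,2)&&1
\end{array}\]

\subsection{Blowdown to a curve}
{\footnotesize
\[\begin{array}{l|c|c|c|c|c|l|c}
\text{No.}&(x,y)&Y&(d,g_C)&a&(b,g)&&\#\\\hline
1&(1,1)&V_{2,t}&(2t-2b,\,t+1-3b)&2t+2b&(b,0)&0\le3b\le t+1&10\\
2&(1,1)&Q_3&(12-2b,\,13-5b)&6+2b&(b,0)&0\le b\le2&3\\
3&(1,1)&\PN_3&(12-2b,\,19-7b)&4+2b&(b,0)&0\le b\le2&3\\
4&(1,2)&Q_3&(6-b,\,4-2b)&24+2b&(b,0)&0\le b\le2&3\\
5&(1,2)&\PN_3&(8-b,\,9-3b)&16+2b&(b,0)&0\le b\le3&4\\
6&(1,3)&\PN_3&(4,3)&36&(0,0)&&1\\\hline
7&(2,1)&V_{1,6k-2}&(2k-2,0)&2k&(k+1,0)&k=2,3,4^*&3\\
8&(2,1)&V_{2,4}&(8,3)&4&(4,0)&&1\\
9^{*\dagger}&(2,1)&V_{2,5}&(8,0)&6&(7,2)&&1\\
10&(2,1)&Q_3&(10,6)&4&(5,1)&&1\\
11^{*\dagger}&(2,1)&\PN_3&(8,3)&4&(6,2)&&1\\\hline
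12&(3,1)&V_{1,8}&(2,0)&2&(5,2)&&1\\
13&(3,1)&V_{1,10}&(4,1)&2&(4,0)&&1\\
14^{*\dagger}&(3,1)&V_{1,18}&(6,0)&4&(9,5)&&1\\
15^{*\dagger}&(3,1)&V_{2,3}&(6,2)&2&(6,3)&&1\\
16&(3,1)&V_{2,4}&(10,6)&2&(5,1)&&1\\
17&(3,1)&Q_3&(12,11)&2&(6,3)&&1\\
18^{*\dagger}&(3,1)&\PN_3&(10,10)&2&(7,5)&&1\\\hline
19^{*\dagger}&(4,1)&V_{1,12}&(4,0)&2&(10,11)&&1\\
20^{*\dagger}&(4,1)&V_{1,14}&(6,1)&2&(9,8)&&1\\
21^*&(4,1)&V_{1,16}&(8,2)&2&(8,5)&&1\\\hline
22&(2,2)&V_{2,5}&(6,0)&14&(8,0)&&1\\
23^*&(2,2)&Q_3&(8,3)&10&(8,1)&&1\\
24^*&(2,2)&\PN_3&(8,5)&8&(8,2)&&1\\
25^*&(3,2)&V_{1,4k-2}&(k-2,0)&2k&(k+4,6-k)&k=3,4,5,6&4\\
26&(3,2)&\PN_3&(10,11)&4&(10,6)&&1
\end{array}\]}

\subsection{Blowdown to a point}
\[\begin{array}{l|c|c|c|c|c}
\text{No.}&(x,y)&Y&(E,\sO_E(-E))&a&(b,g)\\\hline
1&(2,1)&V_{1,4}&(Q,\sO(1))&2&(2,0)\\
2&(4,2)&V_{1,4}&(Q,\sO(1))&2&(8,9)\\
3&(3,2)&V_{1,6}&(Q,\sO(1))&4&(6,4)\\
4&(5,2)&H=-2K_Y,\ H^3=20&(\PN_2,\sO(2))&2&(5,6)\\
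5&(1,1)&V_{2,2}&(\PN_2,\sO(1))&8&(2,0)\\
6&(2,2)&V_{2,2}&(\PN_2,\sO(1))&8&(8,3)\\
7&(3/2,2)&V_{2,3}&(\PN_2,\sO(1))&16&(6,1)\\
8^{*\dagger}&(5/2,1/2)&V_{1,10}&(\PN_2,\sO(1))&2&(5,2)
\end{array}\]

\end{document}
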